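\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\title{A Short Proof of Montejano's Topological Helly Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the following theorem of Montejano. If no
open subset of a space $X$ has homology in dimension $d$ or higher, then
$m\geq d+1$ open sets in $X$ have nonempty and acyclic intersection as soon as
$H_{d-j}$ vanishes on the intersection of any $j$ of them, $1\leq j\leq d+1$.

\noindent The proof is a single induction on $m$, in which two of the sets are
replaced by their union. It uses only the Mayer--Vietoris sequence of two open
sets.
\end{abstract}

\section{Introduction and Preliminaries}

By Helly's theorem, finitely many convex sets in $\mathbb{R}^{d}$ share a point
whenever every $d+1$ or fewer of them do. In 1930 Helly \cite{Hel} showed that
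convexity can be replaced by homological conditions on the sets and their
intersections. Debrunner \cite{Deb} proved in 1970 that, for open sets in
$\mathbb{R}^{d}$, it is enough that the intersection of any $j\leq d+1$ of them
have no homology up to dimension $d-j$; see \cite{Bog} and \cite{Chi} for
related results. In 2014 Montejano \cite{Mon} found that only the group in
dimension $d-j$ matters, and that $\mathbb{R}^{d}$ can be replaced by any space
whose open subsets have no homology from dimension $d$ on. He also concluded
that the intersection of the whole family is acyclic.

The proof in \cite{Mon} has four stages: an induction for the homology of
unions (Proposition A$_{(m,\lambda)}$), a second induction that derives from it
a Berge-type theorem (Theorem B$_{(m,\lambda)}$), an iteration of that theorem
over both parameters which gives a common point (Claim C$_{n}$), and a further
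iteration which gives acyclicity. For polyhedra and field coefficients, the
common point was later obtained from refinements of the nerve theorem
\cite{Var,MM}. The recent survey \cite{PP} relates the result to the multinerve
theory of \cite{CGG}, and regards the Mayer--Vietoris argument of \cite{Mon} as
the much simpler route.

Here one induction replaces the four stages, and gives the common point and
acyclicity together. The observation behind it is that \emph{the hypothesis is
preserved, with the same $d$, when two members of the family are replaced by
their union}. The inductions in \cite{Mon} intersect one member with each of
the others instead. That lowers $d$ in the hypothesis on the family but not in
the hypothesis on the space, and a separate result on unions is needed to make
up the difference.

The ingredients have precedents. Mayer--Vietoris inductions are the classical
method in this subject \cite{Deb,Chi}, and sets formed with both unions and
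intersections are used, under stronger acyclicity assumptions, by Bogatyi
\cite{Bog} and by Schnider and Sober\'{o}n \cite{SS}. The closest idea is
Montejano's proof of a different result, Theorem $\Sigma_{m}$ of \cite{Mon},
where a hypothesis on unions is shown to survive the replacement of two members
by their intersection. Our step is the dual of his. The contribution of this
note is that the dual step proves the whole Helly theorem directly.

Throughout, $H_{q}$ denotes reduced singular homology with coefficients in an
arbitrary abelian group $\Gamma\neq0$, that is, the homology of the augmented
singular complex $S(\cdot)$, which has $\Gamma$ in degree $-1$. Thus
$H_{-1}(U)=0$ exactly when $U\neq\varnothing$, and $H_{q}(U)=0$ for every $U$
when $q\leq-2$. A space is \textit{acyclic} if all these groups vanish. For
open sets $U$ and $V$, the Mayer--Vietoris sequence
\[
\cdots\to H_{q+1}(U\cup V)\to H_{q}(U\cap V)\to H_{q}(U)\oplus H_{q}(V)\to
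H_{q}(U\cup V)\to\cdots
\]
is exact for all integers $q$; see \cite[Section 2.2]{Hat}. Empty sets are no
exception, since the underlying short exact sequence
$0\to S(U\cap V)\to S(U)\oplus S(V)\to S(U)+S(V)\to0$ always reads
$0\to\Gamma\to\Gamma\oplus\Gamma\to\Gamma\to0$ in degree $-1$.

A \textit{family} is a finite list of sets, not necessarily distinct. Its
\textit{size} is the length of the list, and a \textit{subfamily} is a sublist.

\section{The Topological Helly Theorem}

Fix an integer $d$. Call a family $F$ of open sets \textit{admissible} if
\[
H_{d-j}\Big(\bigcap F'\Big)=0\quad\text{for every subfamily $F'\subset F$ of
size $j\geq1$.}
\]
Subfamilies of an admissible family are admissible. All the work is in the next
statement.

\medskip

\noindent\textbf{Proposition P$_{m}$.} \textit{Let $X$ be a topological space
with $H_{q}(U)=0$ for all open $U\subset X$ and all $q\geq d$. If $F$ is an
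admissible family of $m\geq1$ open subsets of $X$, then}
\[
H_{q}\Big(\bigcap F\Big)=0\quad\textit{for all }q\geq d-m.
\]

\noindent\textbf{Proof.} We use induction on $m$. The case $q=d-m$ is part of
admissibility, so let $q\geq d-m+1$. If $m=1$, then $q\geq d$ and the
hypothesis on $X$ applies. If $m\geq2$, write
\[
F=(A,B,C_{1},\dots,C_{m-2})\quad\text{and}\quad
G=(A\cup B,C_{1},\dots,C_{m-2}).
\]

The family $G$ is admissible. Indeed, only the subfamilies that include its
first member need checking. Let $C$ be the intersection of $k\geq0$ of the
$C_{i}$, with $C=X$ if $k=0$, and put $p=d-(k+1)$. The Mayer--Vietoris sequence
of $A\cap C$ and $B\cap C$ contains
\begin{equation}\label{one}
H_{p}(A\cap C)\oplus H_{p}(B\cap C)\to H_{p}((A\cup B)\cap C)\to
H_{p-1}(A\cap B\cap C).
\end{equation}
The outer terms vanish because $F$ is admissible. Hence so does the middle
term, as required.

Now let $C$ be the intersection of all the $C_{i}$. The same sequence contains
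\begin{equation}\label{two}
H_{q+1}((A\cup B)\cap C)\to H_{q}(A\cap B\cap C)\to
H_{q}(A\cap C)\oplus H_{q}(B\cap C).
\end{equation}
Each of $(A\cup B)\cap C$, $A\cap C$ and $B\cap C$ is the intersection of an
admissible family of size $m-1$. Since $q\geq d-(m-1)$, the outer terms vanish
by P$_{m-1}$. Hence so does the middle term, which is $H_{q}(\bigcap F)$. \qed

\medskip

Montejano's theorem is the case $m\geq d+1$.

\medskip

\noindent\textbf{Topological Helly Theorem} \cite{Mon}\textbf{.} \textit{Let
$d>0$, and let $X$ be a topological space with $H_{q}(U)=0$ for all open
$U\subset X$ and all $q\geq d$. Let $F$ be a family of $m\geq d+1$ open subsets
of $X$ such that}
\[
H_{d-j}\Big(\bigcap F'\Big)=0
\]
\textit{whenever $F'\subset F$ has size $j$ and $1\leq j\leq d+1$. Then
$\bigcap F$ is nonempty and acyclic.}

\smallskip

\noindent\textbf{Proof.} For $j\geq d+2$ the group $H_{d-j}$ of any space is
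zero, so $F$ is admissible. As $d-m\leq-1$, Proposition P$_{m}$ gives
$H_{q}(\bigcap F)=0$ for all $q\geq-1$. \qed

\medskip

\noindent\textbf{Remark 1.} The condition $m\geq d+1$ is tacit in \cite{Mon},
and it is necessary: for $d=3$, two disjoint open balls in $\mathbb{R}^{3}$
satisfy all the other hypotheses. One may instead assume that
$H_{d-j}(A_{1}\cap\dots\cap A_{j})=0$ for all $1\leq j\leq d+1$ and all
$A_{1},\dots,A_{j}\in F$, repetitions allowed. The conclusion then holds for
every $m\geq1$: repeat a member until the family has size at least $d+1$, and
apply the theorem.

\medskip

The topological Berge theorem, on which the original proof rests, was not
needed above. We record that the same two steps prove it too. Theorem
B$_{(m,\lambda)}$ of \cite{Mon} is the case $d=m-2+\lambda$ of the following
statement.

\medskip

\noindent\textbf{Topological Berge Theorem} \cite{Mon}\textbf{.} \textit{Let
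$d$ be an integer and let $F$ be a family of $m\geq1$ open subsets of any
topological space. Assume that $H_{d}(\bigcup F)=0$ and that every proper
subfamily of $F$ is admissible. Then $H_{d-m+1}(\bigcap F)=0$.}

\smallskip

\noindent\textbf{Proof.} For $m=1$ the conclusion is the first assumption. For
$m\geq2$, form $G$ as above. It has the same union as $F$, and its proper
subfamilies are admissible by (\ref{one}) with $k\leq m-3$. By induction,
$H_{d-m+2}(\bigcap G)=0$. This is the left term of (\ref{two}) for $q=d-m+1$,
and the right term vanishes by the second assumption. \qed

\medskip

\noindent\textbf{Remark 2.} In the proof of P$_{m}$, the hypothesis on $X$ is
used only when the family has been reduced to one set, and that set is a union
of members of the original family. It therefore suffices to assume
$H_{q}(U)=0$, $q\geq d$, for these unions $U$. Openness serves only to make
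(\ref{one}) and (\ref{two}) exact, so the proofs apply unchanged to
subcomplexes of a simplicial complex.

\end{document}
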